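\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Non-flat intrinsic Lipschitz minimizers]{Non-flat and singular intrinsic Lipschitz minimizers in non-isotropic Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In Euclidean space, a minimal graph with bounded slope is smooth, and it is a hyperplane if it is entire. We show that both facts can fail in higher dimensional sub-Riemannian Heisenberg groups. For every large $n$, and for explicit non-isotropic left-invariant metrics, we foliate $\hn$ by entire, uniformly intrinsic Lipschitz, perimeter minimizing graphs, none of which is a hyperplane. One leaf is a cone with an isolated singularity. The construction relies on estimates which are uniform in the dimension.
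\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the \emph{Bernstein problem} and the \emph{regularity problem} for minimal hypersurfaces with bounded slope in higher dimensional Heisenberg groups. In $\rr^n$, the De Giorgi--Nash--Moser theory shows that Lipschitz minimal graphs are smooth, and that the entire ones are hyperplanes (cf. \cite{Moser}). This holds in every dimension and for every smooth elliptic integrand. We prove that neither statement has a general sub-Riemannian counterpart in dimension higher than three.

The Heisenberg group $\hn$ is $\rr^{2n+1}$ with the product
\[
(\bar x,\bar y,t)\cdot(\bar x',\bar y',t')=\Big(\bar x+\bar x',\bar y+\bar y',t+t'+\sum_{j=1}^n(x_j'y_j-x_jy_j')\Big)
\]
and the dilations $\delta_r(\bar x,\bar y,t)=(r\bar x,r\bar y,r^2t)$. Its horizontal distribution is spanned by $X_j=\partial_{x_j}+y_j\partial_t$ and $Y_j=\partial_{y_j}-x_j\partial_t$. For $\lambda>0$, let $g_\lambda$ be the left-invariant sub-Riemannian metric for which
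\[
X_1,\ Y_1,\ \sqrt\lambda X_2,\ \sqrt\lambda Y_2,\ \ldots,\ \sqrt\lambda X_n,\ \sqrt\lambda Y_n
\]
are orthonormal. The standard metric is $g_1$. The other ones are \emph{non-isotropic}, and they occur in the same way as tangent structures of contact sub-Riemannian manifolds. Characteristic points, vertical hyperplanes and intrinsic Lipschitz graphs do not depend on $\lambda$.

In $\mathbb H^1$, entire stable minimal intrinsic graphs are vertical planes under Euclidean regularity assumptions (cf. \cite{BSV,DGNP,GR,NS}). On the other hand, there are non-flat, non-smooth minimizers which are only intrinsic Lipschitz (cf. \cite{MSV,Young}). These examples exploit the fact that a surface in $\mathbb H^1$ has a single horizontal tangent direction. When $n\geq2$ the horizontal tangent distribution is bracket generating, and more rigidity is available. Capogna, Citti and Manfredini \cite{CCM} proved that Euclidean Lipschitz vanishing viscosity solutions of the minimal surface equation are smooth. Pinamonti and Verzellesi \cite{PV} proved that a closed hypersurface whose symmetric horizontal second fundamental form $\tilde h$ vanishes is a hyperplane, and they proposed to approach the Bernstein problem by estimating $\tilde h$ (cf. also \cite{GPV}).

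If no bound on the slope is imposed, the Bernstein problem for $g_1$ is now known to have a negative answer. This was shown in \cite{BSV,DGNP} for $n\geq 5$, and by Giovannardi and Verzellesi \cite{GV} for every $n\geq2$. These results do not cover \emph{intrinsic Lipschitz graphs}, which form the natural dilation invariant class. The same class is central in regularity theory: minimizers are approximated by such graphs, both for $g_1$ (cf. \cite{Monti,MS}) and in all plentiful groups, which include $(\hn,g_\lambda)$ for $n\geq2$ (cf. \cite{PSV}). To our knowledge, for $n\geq2$ no singular intrinsic Lipschitz minimizer, and no non-flat entire one, was known for any left-invariant sub-Riemannian metric. Our main result provides both. Gradient and perimeter are those of $g_\lambda$.

\begin{theorem}[Main Theorem]\label{main}
For every $k\geq2$ there are $n_0$ and $C$ with the following property. Let $n\geq n_0$ and $0<\lambda\leq 1/n$. Then there is $F\in C^1(\hn)\cap C^k(\hn\setminus\{0\})$, homogeneous of some degree $\gamma\in(3,4)$, such that
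\begin{equation}\label{maineq}
\diver\frac{\nabla F}{|\nabla F|}=0\qquad\text{and}\qquad 0<|\nabla F|\leq Cn\,X_1F\qquad\text{on }\hn\setminus\{0\}.
\end{equation}
Its level sets $\Sigma_\tau=\{F=\tau\}$, $\tau\in\rr$, have the following properties.
\begin{itemize}
\item[$(i)$] Each $\Sigma_\tau$ is an entire intrinsic Lipschitz graph along $X_1$, uniformly in $\tau$.
\item[$(ii)$] Each $\Sigma_\tau$ bounds a global perimeter minimizer.
\item[$(iii)$] If $\tau\neq0$, then $\Sigma_\tau$ is non-characteristic, of class $C^k$, and not a hyperplane.
\item[$(iv)$] $\Sigma_0$ is a cone. It is non-characteristic and of class $C^k$ away from the origin, but it is not $\mathbb H$-regular at the origin.
\end{itemize}
\end{theorem}

In particular, a bound on the slope does not yield a curvature estimate.

\begin{corollary}\label{cor}
For $n$ and $\lambda$ as above, there is a sequence of entire, uniformly intrinsic Lipschitz, non-characteristic minimizing graphs of class $C^k$ for which $|\tilde h|$ is not uniformly bounded in any neighborhood of the origin.
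\end{corollary}

We stress two limitations. The threshold $n_0$ is not made explicit. Moreover, the smallness of $\lambda$ is used in an essential way, so the problem for the standard metric $g_1$ remains open. The proof has three steps.

\subsection*{An approximate solution}
As in the work of Bombieri, De Giorgi and Giusti \cite{BDG}, we look for a homogeneous function with minimal level sets. The equation in \eqref{maineq} differs from $\Delta F=0$ by only one of $2n$ second derivatives. For large $n$ we therefore perturb a harmonic cubic polynomial $P$. A Euclidean harmonic cubic is never monotone in any direction. However, $X_1$ does not commute with the sub-Laplacian, and we can arrange that $X_1P\geq0$.

\subsection*{Estimates which are uniform in the dimension}
We measure derivatives with respect to the $\ell^4$ norm. In this norm the nonlinearity is bounded independently of $n$, while inverting the Laplacian gains a factor $n^{-1/2}$. The derivatives of highest order are controlled by a maximum principle in which the direction of differentiation is an additional variable, an idea due to Krylov (cf. \cite{Krylov}).

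\subsection*{The reduced equation and the slope}
A Lyapunov--Schmidt reduction leaves a system of polynomial equations for the coefficients of $P$. It has a solution in the range where $X_1P\geq0$. Although $X_1P$ vanishes on the $t$-axis, the first correction to $P$ has the right sign there, and this gives the Lipschitz bound.

\subsection*{Plan of the paper}
Section \ref{prel} fixes the notation. Section \ref{linsec} contains the linear estimate. In Section \ref{appsec} we introduce the approximate solutions, the reduced equation and a regularized problem. In Section \ref{apriori} we estimate the solutions of the latter. In Section \ref{final} we prove Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{prel}
We set $m=n-1$ and $\eps=m^{-1/2}$, so that $\lambda\leq\eps^2$. Since $k$ is arbitrary, we may fix $k\geq12$ and construct $F$ of class $C^{k-1}$. \emph{Constants $C$ depend only on $k$}, and $m$ is always large in terms of $k$. The symbol $o(1)$ refers to $m\to\infty$, uniformly in all other parameters.

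\subsection{Horizontal operators}
We write points as $p=(\zeta,z)$, where $\zeta=(x,y,t)=(x_1,y_1,t)$ and $z\in\mathbb C^m$ has entries $z_j=(x_{j+1}+iy_{j+1})/\sqrt\lambda$. We let $X=X_1$ and $Y=Y_1$. The horizontal vector with components $v\in\rr^2\times\mathbb C^m$ in the orthonormal frame is
\[
Zv=v+\langle Jp,v\rangle e_t,\qquad Jp=(y,-x,-i\lambda z).
\]
Let $D$ be the Euclidean differential. The horizontal gradient, the symmetrized horizontal Hessian and the sub-Laplacian are $\nabla f=Z^TDf$, $\nabla^2f=Z^TD^2f\,Z$ and $\Delta f=\tr\nabla^2f$. We write $\nabla_0$ and $\nabla_0^2$ for the operators obtained by setting $\lambda=0$ in $J$. If $\nabla_z$ and $\Delta_z$ are the Euclidean operators in $z$, and $\Delta_\zeta=X^2+Y^2$, then
\begin{equation}\label{split}
\Delta=\Delta_z+\Delta_\zeta-2\lambda\langle iz,\nabla_z\rangle\partial_t+\lambda^2|z|^2\partial_t^2 .
\end{equation}
With $\nu=\nabla F/|\nabla F|$, the equation in \eqref{maineq} reads $\Delta F=\nabla^2F(\nu,\nu)$.

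\subsection{Perimeter and intrinsic Lipschitz graphs}
The perimeter $\operatorname{Per}(E,\Omega)$ is the total variation in $\Omega$ of the distribution $\nabla\chi_E$. A set $E$ of locally finite perimeter is a \emph{global minimizer} if $\operatorname{Per}(E,\Omega)\leq\operatorname{Per}(E',\Omega)$ whenever $\Omega$ is open and bounded and $E\triangle E'\Subset\Omega$. A set $\Sigma$ is an \emph{entire intrinsic graph} along $X$ if it meets each integral curve of $X$ exactly once. It is \emph{intrinsic Lipschitz} if there is an open, dilation invariant set $\mathcal C\ni\exp X$ such that $(p\cdot\mathcal C)\cap\Sigma=\emptyset$ for every $p\in\Sigma$ (cf. \cite{FS}).

\subsection{Homogeneous functions}
We denote by $|\cdot|$ the Euclidean norm, and we set
\[
\|z\|^4=\sum_j|z_j|^4,\qquad\|p\|^4=x^4+y^4+t^4+\|z\|^4,\qquad\rho^4=x^4+y^4+t^2+\|z\|^4.
\]
Thus $\|z\|\leq|z|\leq\eps^{-1/2}\|z\|$. Let $\sph=\{\rho=1\}$. For a function $f$ which is homogeneous with respect to $\delta_r$, we define
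\[
\|f\|_l=\sup\big\{|D^if(p)(\xi_1,\ldots,\xi_i)|\,:\,0\leq i\leq l,\ p\in\sph,\ \|\xi_1\|,\ldots,\|\xi_i\|\leq1\big\},
\]
and we write $f=O_l(\alpha)$ if $\|f\|_l\leq C\alpha$. If $f$ takes values in horizontal vectors or matrices, its values are measured in the Euclidean norm or in the Euclidean operator norm. The same notation applies to functions of $(t,z)$, or of $z$ alone. The product rule and the chain rule hold for these norms with constants independent of $m$. We let
\[
R=\eps|z|^2,\qquad U=\frac13\operatorname{Re}\sum_jz_j^3,\qquad\hat U=\sqrt\eps\,U.
\]
By H\"older's inequality,
\begin{equation}\label{blocks}
\rho,\quad R,\quad\hat U,\quad\nabla_zU,\quad\nabla_z^2U,\quad\sqrt\eps\,z\quad\text{and}\quad Jp\quad\text{are }O_{k+2}(1).
\end{equation}
In particular $\|\nabla f\|_{l-1}+\|\nabla^2f\|_{l-2}\leq C\|f\|_l$, and the last two terms of \eqref{split}, applied to $f$, are $O_{l-2}(\eps^2\|f\|_l)$. We also record that
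\begin{equation}\label{ids}
|\nabla_zU|^2=\|z\|^4,\qquad\Delta_zU=0,\qquad\eps\Delta_zR=4,\qquad\eps\Delta_z\|z\|^4=16R.
\end{equation}
By a \emph{derivative} we mean a composition of the operators $\partial_x$, $\partial_y$, $\partial_t$ and $\partial_\xi$, where $\xi\in\mathbb C^m$ and $\|\xi\|\leq1$. Its \emph{weight} is its order, with $\partial_t$ counted twice.

A function is \emph{symmetric} if it is invariant under the permutations of the $z_j$, under each rotation $z_j\mapsto e^{2\pi i/3}z_j$, and under $(x,y,t,z)\mapsto(x,-y,-t,\bar z)$. These maps are isometric automorphisms which preserve $\rho$. The symmetric polynomials which are homogeneous of degree $3$ form the space $\mathcal P\oplus\rr\,xR$, where
\[
\mathcal P=\spann\{\hat U,\ yt,\ xy^2,\ x^3\}.
\]
We identify $\mathcal P$ with $\rr^4$ by means of this basis.

\subsection{Gaussian averages}
Let $B\in\mathbb C^m$ have independent centered Gaussian real coordinates of variance $\eps$. We write $\E g$ for the expectation of $g(B)$. Given a homogeneous function $f$ and $0\leq j\leq3$, let $\cT_jf$ be the homogeneous polynomial of degree $j$ such that
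\[
\partial\,\cT_jf=\E\,[\partial f(0,\cdot)]\qquad\text{for every derivative $\partial$ of weight $j$.}
\]
If $f$ is symmetric, so is $\cT_3f$. In this case we denote by $\pi f$ its component in $\mathcal P$, and by $\pi_0f$ the coefficient of $\hat U$.

\begin{lemma}\label{gauss}
The following properties hold.
\begin{itemize}
\item[$(i)$] $R(B)\to2$ and $\|B\|^{-2}\to8^{-1/2}$ in $L^r$ as $m\to\infty$, for every $r<\infty$.
\item[$(ii)$] If $g(z)$ is smooth for $z\neq0$ and homogeneous of degree $j\geq-2$, then $\eps\,\E\Delta_zg=j\,\E g$. In particular, $\cT_3\Delta_z\phi=0$ if $\phi$ is smooth and homogeneous of degree $3$.
\item[$(iii)$] If $f$ is symmetric and homogeneous of degree $1$, then $|\pi f|\leq C\|f\|_3$ and $\pi_0f=\E[\hat Uf(0,\cdot)]/\E\hat U^2$.
\item[$(iv)$] The map $\Lambda\mapsto\pi(\rho^{-2}\Lambda)$ on $\mathcal P$ is diagonal, with entries $8^{-1/2}+o(1)$.
\end{itemize}
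\end{lemma}
\begin{proof}
Both $R(B)$ and $\|B\|^4$ are averages of $m$ independent variables with a fixed law, of mean $2$ and $8$ respectively. Moreover $\|B\|^2\geq R(B)$, and $mR(B)$ is a $\chi^2$ variable with $2m$ degrees of freedom. Hence each negative moment of $\|B\|$ is bounded for large $m$, and $(i)$ follows.

Property $(ii)$ is Gaussian integration by parts combined with Euler's identity. Its last claim holds because the derivatives of weight $3$ of $\phi$ have degree $0$.

The bound in $(iii)$ follows from $(i)$, since $\partial_\xi^3\hat U=2$ for the unit vector $\xi=m^{-1/4}(1,\ldots,1)$. As $U$ is a harmonic cubic, integration by parts gives $\E[Ug]=\eps^3\E[U(\nabla_z)g]$. Hence $\E[Uf(0,\cdot)]=\E[U\,\cT_3f(0,\cdot)]$, which is the formula for $\pi_0$.

Finally, the $\zeta$-derivatives of $\rho$ of weight $1$, $2$ and $3$ vanish at $\zeta=0$. Thus the map in $(iv)$ is diagonal, with entries $\E\|z\|^{-2}$ and $\E[U^2\|z\|^{-2}]/\E U^2$. Since $U(B)$ is a sum of independent centered variables, $\E U^4\leq C(\E U^2)^2$, and we conclude by $(i)$.
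\end{proof}

\section{A linear estimate in high dimension}\label{linsec}
We use the barrier $w=\rho^2+R$. By \eqref{blocks} and \eqref{ids},
\begin{equation}\label{barrier}
1\leq w\leq2,\qquad|\nabla_zw|\leq C\qquad\text{and}\qquad\Delta_zw\geq4\eps^{-1}-C\qquad\text{on }\sph.
\end{equation}

\begin{proposition}\label{linear}
Let $f$ be smooth away from the origin and homogeneous of degree $j\in\{0,1,2,3\}$. If $4\leq l\leq k$, then
\[
\|f-\cT_jf\|_l\leq C\eps\,\|\Delta_zf\|_l.
\]
The same holds for functions of $(t,z)$, or of $z$ alone.
\end{proposition}
\begin{proof}
Assume that $\|\Delta_zf\|_l\leq1$, and let $g=\partial(f-\cT_jf)$, where $\partial$ is a derivative of order at most $l$. We have to show that $|g|\leq C\eps$ on $\sph$.

If $\partial$ has weight $j+i>j$, then $g=\partial f$ has degree $-i$. The function $|g|w^{i/2}$ is dilation invariant, so it attains its maximum $M$ at a point of $\sph$. At that point $\pm g-Mw^{-i/2}$ has a maximum for one choice of the sign, and \eqref{barrier} gives
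\[
-1\leq\pm\Delta_zg\leq M\Delta_zw^{-i/2}\leq-M/(C\eps).
\]

If $\partial$ has weight $j$, then $g$ is dilation invariant and $\E g(0,\cdot)=0$. On the sphere $\{\|p\|=1\}$ we have $1\leq\rho\leq2$, so there $|Dg(\xi)|\leq C\eps\|\xi\|$ by the first case. Two points of the unit sphere of a normed space are joined on that sphere by an arc of length at most $4$. Hence the oscillation of $g$ is at most $C\eps$, and so is $|g|$.

The remaining cases follow by downward induction on the weight, by Euler's identity. The proof in fewer variables is the same.
\end{proof}

\section{Approximate solutions and the reduced equation}\label{appsec}
\subsection{A family of harmonic cubics}
For parameters
\[
\omega=(s,a,b,c)\in K:=[5,7]\times[2,4]\times[-\tfrac13,0]\times[\tfrac34,\tfrac{99}{100}],
\]
we set $d=a(1-b-c)\geq\frac1{50}$ and
\[
q=a\Big(yt+bxy^2+\frac c3x^3\Big),\qquad P=U+q+\frac12\eps d\,xR.
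\]
Then $Xq=a\alpha$ and $Yq=a\beta$, where
\[
\alpha=(1+b)y^2+cx^2,\qquad\beta=t+(2b-1)xy.
\]
Since $X\beta=2by$ and $Y\beta=2(b-1)x$, we have $\Delta_\zeta q=-2dx$. Thus $\Delta P=0$ by \eqref{split} and \eqref{ids}. The following polynomials will appear in the nonlinear term:
\begin{align*}
Q_U&=\nabla_z^2U(\nabla_zU,\nabla_zU)=2\sum_j|z_j|^2\operatorname{Re}z_j^3,\\
Q_5&=\nabla_0^2q(\nabla_0q,\nabla_0q)=2a^3\big(cx\alpha^2+(1+2b)y\alpha\beta+(b-1)x\beta^2\big),\\
Q_3&=2d\,\nabla_0^2q(\nabla_0q,e_x)=2a^3(1-b-c)\big(2cx\alpha+(1+2b)y\beta\big).
\end{align*}

\subsection{The reduced equation}
We define $\mathcal R:K\to\rr\times\spann\{yt,xy^2,x^3\}=\rr^4$ by
\[
\mathcal R(\omega)=\Big(48-8s,\ \ Q_3+\frac12\Delta_\zeta Q_5-8sq\Big).
\]
This map does not depend on $m$.

\begin{proposition}\label{degree}
The map $\mathcal R$ does not vanish on $\partial K$, and its Brouwer degree is $\pm1$.
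\end{proposition}
\begin{proof}
Since $\Delta_\zeta\beta=0$, the product rule gives
\begin{align*}
\tfrac12\Delta_\zeta(x\alpha^2)&=6(1+b)(1+b+c)xy^2+\big(2(1+b)c+10c^2\big)x^3,\\
\tfrac12\Delta_\zeta(y\alpha\beta)&=(3+3b+c)y\beta+(4bc+6b^2-6)xy^2+2(b-1)cx^3,\\
\tfrac12\Delta_\zeta(x\beta^2)&=4by\beta+4b^2xy^2+4(b-1)^2x^3.
\end{align*}
As $q=a\big(y\beta+(1-b)xy^2+\frac c3x^3\big)$, we obtain
\[
Q_3+\tfrac12\Delta_\zeta Q_5=a^2\Phi_0\,q+4a^3\Phi_1\,xy^2+\tfrac43a^3\Phi_2\,x^3,
\]
where $\Phi_0=16b^2+12b+8\in[5,8]$ and
\begin{align*}
\Phi_1(b,c)&=2(1+b)c^2+(6b^2+8b+4)c+12b^3-7b-5,\\
\Phi_2(b,c)&=12c^3+6c^2+(2b^2-6b-5)c-6(1-b)^3.
\end{align*}
Hence $\mathcal R$ equals $(6-s,\ a^2\Phi_0-8s,\ \Phi_1,\ \Phi_2)$ up to an invertible matrix which depends continuously on $\omega$. The first component has opposite signs for $s=5$ and $s=7$. The second is negative for $a=2$ and positive for $a=4$. It remains to study $(\Phi_1,\Phi_2)$ on the rectangle $[-\frac13,0]\times[\frac34,\frac{99}{100}]$.

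There $\Phi_1$ is increasing in $c$, and $\Phi_2$ is increasing in both variables. Since $\Phi_2(0,\frac34)=-\frac{21}{16}$ and $\Phi_2(-\frac13,\frac{99}{100})>0.5$, the function $\Phi_2$ is negative on the side $c=\frac34$ and positive on the side $c=\frac{99}{100}$. It vanishes exactly once on each of the other two sides. Moreover,
\[
\Phi_2(0,\tfrac56)=\tfrac{17}{18},\quad\Phi_1(0,\tfrac56)=-\tfrac5{18},\qquad\Phi_2(-\tfrac13,\tfrac{24}{25})<-0.7,\quad\Phi_1(-\tfrac13,\tfrac{24}{25})>0.03.
\]
So $\Phi_1<0$ at the zero of $\Phi_2$ on $\{b=0\}$, and $\Phi_1>0$ at the zero on $\{b=-\frac13\}$. Therefore $(\Phi_1,\Phi_2)$ does not vanish on the boundary, and its winding number is $\pm1$.
\end{proof}

\subsection{The regularized problem}
Let $\mathcal X$ be the Banach space of symmetric functions of class $C^k$ away from the origin which are homogeneous of degree $3$, with norm $\|\cdot\|_k$. For $\phi\in\mathcal X$ and $\omega\in K$, we set
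\[
G=P+\phi,\qquad\sigma=\eps^2s,\qquad F=\rho^\sigma G.
\]
With $\ell=\log\rho$, we have $\nabla F=\rho^\sigma V$ and $\nabla^2F=\rho^\sigma(\nabla^2G+W)$, where
\[
V=\nabla G+\sigma G\nabla\ell,\qquad W=\sigma(\nabla\ell\otimes\nabla G+\nabla G\otimes\nabla\ell)+\sigma G(\nabla^2\ell+\sigma\nabla\ell\otimes\nabla\ell).
\]
Let $V_0=\nabla_0(U+q)$ and $H_0=\nabla_0^2(U+q)$, and assume that $\|\phi\|_k\leq1$. By \eqref{blocks} and \eqref{ids}, both $\sigma G$ and $\lambda z$ are $O_k(\eps^{3/2})$, and $\Delta\ell=4\eps^{-1}R\rho^{-4}+O_k(1)$. Therefore, up to errors $O_{k-2}(\eps^{3/2})$,
\begin{equation}\label{expand}
V\approx V_0+\nabla_0\phi+\tfrac12\eps dR\,e_x,\qquad\nabla^2G+W\approx H_0+\nabla_0^2\phi,\qquad\tr W\approx\frac{4\eps sR}{\rho^4}(U+q+\phi).
\end{equation}
Moreover,
\[
\cD:=|V_0|^2=\|z\|^4+a^2(\alpha^2+\beta^2)\geq\rho^4/C.
\]
Hence we can fix $\eta\in(0,1)$, independent of $m$, such that $1/C\leq|V|\leq C$ on $\sph$ whenever $\|\phi\|_k\leq\eta$. For such $\phi$ and for $0<\mu\leq\eps^2$, we set $\nu=V/|V|$ and
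\[
\cN(\phi)=(1-\mu)(\nabla^2G+W)(\nu,\nu)-\tr W.
\]
This function is symmetric, homogeneous of degree $1$, and $O_{k-2}(1)$.

Given $\theta\in[0,1]$, we look for $\phi\in\mathcal X$ and $\Lambda\in\mathcal P$ such that
\begin{equation}\label{problem}
\Delta\phi+\mu\rho^2\partial_t^2\phi=\theta\cN(\phi)-\rho^{-2}\Lambda,\qquad\pi\phi=0,\qquad\|\phi\|_k\leq\eta.
\end{equation}
Since $\Delta P=0$, for $\theta=1$, $\Lambda=0$ and $\mu=0$ the equation would be $\Delta F=\nabla^2F(\nu,\nu)$. In general it reads $\tr(AD^2\phi)=\psi$, where
\begin{align*}
A&=Z\big(I-\theta(1-\mu)\nu\otimes\nu\big)Z^T+\mu\rho^2e_t\otimes e_t,\\
\psi&=\theta(1-\mu)(\nabla^2P+W)(\nu,\nu)-\theta\tr W-\rho^{-2}\Lambda.
\end{align*}
These involve at most first derivatives of $\phi$, and $A$ is positive definite. Thus solutions of \eqref{problem} are smooth away from the origin (cf. \cite[Chapter 6]{GT}).

\section{A priori estimates}\label{apriori}
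Throughout this section $(\phi,\Lambda)$ solves \eqref{problem}, and $f=\Delta_z\phi$. By \eqref{split},
\begin{equation}\label{feq}
f=\theta\cN(\phi)-\Delta_\zeta\phi-\rho^{-2}\Lambda+O_{k-2}(\eps^2).
\end{equation}
Since $\pi\phi=0$, the polynomial $\cT_3\phi$ is a multiple of $xR$. Applying $\partial_x\Delta_z$, we find
\begin{equation}\label{tphi}
\cT_3\phi=\tfrac14\eps\,xR\ \E[\partial_xf(0,\cdot)].
\end{equation}

\begin{proposition}\label{small}
It holds that $|\Lambda|\leq C$ and $\|\phi\|_k\leq C\eps$.
\end{proposition}
\begin{proof}
Applying $\pi$ to \eqref{feq} and using Lemma \ref{gauss}, we get $|\Lambda|\leq C$. Hence $f=O_{k-2}(1)$, and $\phi=O_{k-2}(\eps)$ by Proposition \ref{linear} and \eqref{tphi}. By Euler's identity, the derivatives of order $k-1$ are controlled by those of order $k$. By polarization, it is then enough to show that
\[
u(p,\xi):=\partial_\xi^k\phi(p),\qquad\xi\in\rr^{2n+1},
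\]
is bounded by $C\eps$ when $p\in\sph$ and $\|\xi\|=1$. All the estimates below refer to such pairs.

\textbf{Step 1.} Let $\kappa\in[0,1]$ satisfy $(1-\kappa)^2=1-\theta(1-\mu)$. Then $A=\sum_{l=0}^{2n}\Theta_l\otimes\Theta_l$, where
\[
\Theta_0=\sqrt\mu\,\rho\,e_t,\qquad\Theta_l=e_l+(Jp)_l\,e_t-\kappa\nu_l\,Z\nu\quad(l\geq1).
\]
Call a tensor \emph{tame} if it is a sum of at most $C$ products $v\otimes v'$ with $\|v\|,\|v'\|\leq C$. For $h,h'\in\rr^{2n}$ we have
\[
\sum_le_l\otimes h_lv=h\otimes v,\qquad\sum_lh_lv\otimes h_l'v'=\langle h,h'\rangle\,v\otimes v',\qquad\|h\|\leq|h|.
\]
Since $\nu=O_{k-1}(1)$, it follows that the tensors
\[
A-\sum_{l\geq1}e_l\otimes e_l,\qquad\sum_l\Theta_l\otimes\partial_\xi\Theta_l,\qquad\sum_l\partial_\xi\Theta_l\otimes\partial_\xi\Theta_l,\qquad\partial_\xi^jA\quad(1\leq j<k)
\]
are tame. Let $N$ be $1$ plus the dual norm of $D_pu$. The only derivatives of $\phi$ of order $k+1$ in $\partial_\xi^kA$ and $\partial_\xi^k\psi$ are those in $D_pu$, and they enter linearly. Hence $N^{-1}\partial_\xi^kA$ is tame and $|\partial_\xi^k\psi|\leq CN$. Applying $\partial_\xi^k$ to $\tr(AD^2\phi)=\psi$ and using $\|\phi\|_k\leq1$, we get
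\[
\big|\tr(AD_p^2u)+k\tr(\partial_\xi A\,D^2\partial_\xi^{k-1}\phi)\big|\leq CN.
\]
Consider the following degenerate elliptic operator in the variables $(p,\xi)$:
\[
\mathcal Lu=\sum_lD^2_{(p,\xi)}u\big((\Theta_l,\partial_\xi\Theta_l),(\Theta_l,\partial_\xi\Theta_l)\big).
\]
The $pp$ and $p\xi$ terms of $\mathcal Lu$ are exactly the two traces above. The $\xi\xi$ term equals $k(k-1)\sum_lD^2\partial_\xi^{k-2}\phi(\partial_\xi\Theta_l,\partial_\xi\Theta_l)$, which is bounded. Thus $|\mathcal Lu|\leq CN$.

\textbf{Step 2.} Let
\[
\Gamma(p,\xi)=w^{(3-k)/2}\big(\xi_x^4+\xi_y^4+\|\xi_z\|^4+w^{-2}\xi_t^4\big)^{k/4}.
\]
The quotient $|u|/\Gamma$ is invariant under $(p,\xi)\mapsto(\delta_rp,\delta_r\xi)$ and under $\xi\mapsto r\xi$. So it attains its maximum $M\leq C$ at a pair with $p\in\sph$ and $\|\xi\|=1$. At this pair, for one choice of the sign,
\[
\pm D_pu=MD_p\Gamma\qquad\text{and}\qquad\pm\mathcal Lu\leq M\mathcal L\Gamma.
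\]
The first relation gives $N\leq C$. The coefficients of $\mathcal L-\Delta_z$ are tame, so $\mathcal L\Gamma\leq\Delta_z\Gamma+C$. Finally, $\Gamma$ depends on $p$ only through $w$, and $\partial\Gamma/\partial w\leq-1/C$. By \eqref{barrier}, $\mathcal L\Gamma\leq-1/(C\eps)$. We conclude that $M\leq C\eps$.
\end{proof}

From now on $\theta=1$. We write $\Lambda=\Lambda_0\hat U+\Lambda'$, where $\Lambda'$ is a polynomial in $\zeta$. Thanks to Proposition \ref{small} and \eqref{expand}, we can linearize $\cN$ at $(V_0,H_0)$. With $\cN_0=(Q_U+Q_5)/\cD$, equation \eqref{feq} becomes
\begin{equation}\label{master}
f=f_0+\frac{Q_5}{\cD}-\frac{\Lambda'}{\rho^2}+\eps R\Big(\frac{Q_3}{2\cD}-\frac{d\,\cN_0\,Xq}{\cD}-\frac{4sq}{\rho^4}\Big)+\mathcal M\phi-\Delta_\zeta\phi+O_{k-2}(\eps^{3/2}),
\end{equation}
where
\begin{align*}
f_0&=\cD^{-1}Q_U-4\eps sR\rho^{-4}U-\Lambda_0\rho^{-2}\hat U,\\
\mathcal M\phi&=\cD^{-1}\big(\nabla_0^2\phi(V_0,V_0)+2H_0(V_0,\nabla_0\phi)-2\cN_0\langle V_0,\nabla_0\phi\rangle\big).
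\end{align*}
All terms of \eqref{master} after the third are $O_{k-2}(\eps)$.

For a function $g$, we denote by $g^{(j)}$ the part of weight $j$ of its Taylor expansion in $\zeta$ at $\zeta=0$. This is a polynomial in $\zeta$ whose coefficients are homogeneous functions of $z$. The symbols $O_l$ and $\E$ are applied to these coefficients. Notice that $(\Delta_\zeta\phi)^{(j)}=\Delta_\zeta\phi^{(j+2)}$. The functions $\rho$, $\cD$ and $f_0$ are even in $(x,y)$, and their parts of weight $1$, $2$, $3$ and $5$ vanish.

\begin{proposition}\label{multiplier}
If $\theta=1$, then $\phi^{(1)}$ and $\cT_3\phi$ are $O_4(\eps^{5/2})$, while $\phi^{(2)}=O_4(\eps^2)$. Moreover,
\[
\tilde\Lambda:=\sqrt8\,\big(\eps^{-1/2}\Lambda_0,\ \eps^{-1}\Lambda'\big)=\mathcal R(\omega)+o(1).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} By \eqref{master}, the polynomials $f^{(1)}$, $f^{(2)}$ and $f^{(3)}+\|z\|^{-2}\Lambda'$ are $O_{k-5}(\eps)$. Lemma \ref{gauss} gives $\E f^{(3)}=0$, so that $|\Lambda'|\leq C\eps$. We apply Proposition \ref{linear} to the coefficients of $\phi^{(j)}$. The polynomials to be subtracted are the corresponding coefficients of $\cT_3\phi$, which is $O_k(\eps^2)$ by \eqref{tphi}. Thus
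\[
\phi^{(j)}=O_{k-5}(\eps^2)\qquad\text{for }j=1,2,3.
\]

In $\mathcal M\phi$, each $X$ or $Y$ acting on $\phi$ comes with a factor $Xq$ or $Yq$. Hence $\mathcal M$ does not decrease the weighted order of vanishing at $\zeta=0$. Moreover, $\mathcal M\phi^{(0)}$ depends on $\zeta$ only through $\cD$ and $Q_5$. So, for $j=1,2,3$, the polynomial $(\mathcal M\phi)^{(j)}$ involves only $\phi^{(1)}$, $\phi^{(2)}$ and $\phi^{(3)}$, and it is $O_{k-7}(\eps^2)$. Going back to \eqref{master}, we find $f^{(1)}=O_4(\eps^{3/2})$. The bounds on $\cT_3\phi$ and $\phi^{(1)}$ now follow from \eqref{tphi} and Proposition \ref{linear}.

\textbf{Step 2.} In the same way, \eqref{master} gives
\begin{align*}
f^{(3)}&=\eps R\|z\|^{-4}\big(\tfrac12Q_3-4sq\big)-\Delta_\zeta\phi^{(5)}-\|z\|^{-2}\Lambda'+O_0(\eps^{3/2}),\\
f^{(5)}&=\|z\|^{-4}Q_5+O_0(\eps).
\end{align*}
The coefficients of $\phi^{(5)}$ have degree $-2$. By Lemma \ref{gauss},
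\[
\E\phi^{(5)}=-\tfrac\eps2\,\E f^{(5)}=-\tfrac\eps{16}\big(Q_5+o(1)\big).
\]
Inserting this into $\E f^{(3)}=0$, we obtain $\sqrt8\,\eps^{-1}\Lambda'=Q_3+\frac12\Delta_\zeta Q_5-8sq+o(1)$.

\textbf{Step 3.} We have $\pi_0f=0$, and hence $|\pi_0f_0|\leq C\eps$ by \eqref{master}. The variable $|B_1|^2$ is exponential with mean $2\eps$, so that
\[
\frac{\E[UQ_U]}{\E U^2}=6\,\frac{\E|z_1|^8}{\E|z_1|^6}=48\eps.
\]
Moreover $\E Q_U^4\leq C\eps^4(\E U^2)^2$, since $Q_U(B)$ is a sum of independent centered variables. Lemma \ref{gauss} and H\"older's inequality give
\[
\pi_0f_0=\sqrt\eps\,\big(6-s+o(1)\big)-\big(8^{-1/2}+o(1)\big)\Lambda_0.
\]
Therefore $\sqrt8\,\eps^{-1/2}\Lambda_0=48-8s+o(1)$.
\end{proof}

We can now control the slope.

\begin{proposition}\label{slope}
If $\theta=1$, then $XF\geq\eps^2/C$ on $\sph$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We first study $g(t,z)=X\phi(0,0,t,z)=\partial_x\phi(0,0,t,z)$. Let $a_*=2(1-b)a^3>0$, so that $-a_*$ is the coefficient of $xt^2$ in $Q_5$. Since $f_0$ and $\cD$ are even in $(x,y)$, and $|\Lambda'|\leq C\eps$, equation \eqref{master} gives
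\[
\Delta_zg=-\frac{a_*t^2}{a^2t^2+\|z\|^4}+O_4(\eps).
\]
Consider the function of degree $-2$ defined by
\[
h(t,z)=\int_0^\infty\frac{d\tau}{T_\tau},\qquad T_\tau=a^2t^2+\|z\|^4+16R\tau+32\tau^2.
\]
It satisfies $h\geq1/C$ where $t^2+\|z\|^4\leq1$. By \eqref{ids}, $\eps\Delta_zT_\tau=\partial_\tau T_\tau$. Therefore
\[
\eps\Delta_zh=\int_0^\infty\Big(\partial_\tau\frac1{T_\tau}+2\eps\frac{|\nabla_zT_\tau|^2}{T_\tau^3}\Big)d\tau=-\frac1{a^2t^2+\|z\|^4}+O_4(\eps).
\]
Thus $g_1=g-\eps a_*t^2h$ satisfies $\Delta_zg_1=O_4(\eps)$. Moreover $\cT_2g_1=\partial_x\cT_3\phi$. By Propositions \ref{linear} and \ref{multiplier}, $g_1=O_1(\eps^2)$ and $g_1(0,\cdot)=O_0(\eps^{5/2})$. As $\partial_tg_1$ has degree $0$, we conclude that
\[
g(t,z)\geq\eps t^2/C-C\eps^2|t|-C\eps^{5/2}\qquad\text{if }t^2+\|z\|^4\leq1.
\]

\textbf{Step 2.} Let $p\in\sph$ and $r=|x|+|y|$. The second derivatives of $X\phi$ in $(x,y)$ have degree $0$, so they are bounded by $C\eps$. Its first derivatives in $(x,y)$ are bounded by $C\eps^2$ at $(0,z)$, because $\phi^{(2)}=O_0(\eps^2)$, and their $t$-derivatives are bounded by $C\eps\rho^{-1}\leq C\eps|t|^{-1/2}$. By Taylor's formula,
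\[
|X\phi(p)-g(t,z)|\leq C\big(\eps r^2+\eps r|t|^{1/2}+\eps^2r\big).
\]
At $p$ we have $XF=XP+X\phi+\sigma GX\ell$. Here $|\sigma GX\ell|\leq C\eps^{3/2}r$, and
\[
XP=a\alpha+\tfrac12d\eps^2|z|^2\geq(r^2+\eps^2\|z\|^2)/C.
\]
Let $I=r^2+\eps t^2+\eps^2$. Collecting the estimates and using $\rho(p)=1$, we find
\[
XF\geq I/C-C\big(\eps r^2+\eps r|t|^{1/2}+\eps^{3/2}r+\eps^2|t|+\eps^{5/2}\big).
\]
By Young's inequality, the expression in parentheses is at most $C\eps^{1/4}I$. The claim follows for large $m$.
\end{proof}

\section{Existence and proof of the Main Theorem}\label{final}
\begin{proposition}\label{exist}
If $m$ is large, then for every $0<\mu\leq\eps^2$ there are $\omega\in K$ and $\phi\in\mathcal X$ which solve \eqref{problem} with $\theta=1$ and $\Lambda=0$.
\end{proposition}
\begin{proof}
We fix $m$ and $\mu$. By homogeneity, the equation in \eqref{problem} is a quasilinear elliptic equation on the compact manifold $\sph$. Using the covariant derivatives of the induced Euclidean metric, we write it as
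\[
\mathsf a^{ij}\phi_{;ij}-\phi=\mathsf f,
\]
where $\mathsf a$ and $\mathsf f$ depend smoothly on $\theta$, $\omega$, $\Lambda$ and the $1$-jet of $\phi$. Let $\mathcal K_\theta(\phi,\Lambda,\omega)$ be the unique solution $v$ of the linear equation $\mathsf a^{ij}v_{;ij}-v=\mathsf f$. It is symmetric by uniqueness. By Schauder theory (cf. \cite[Chapter 6]{GT}), $\mathcal K$ is continuous and compact, jointly with $\theta$, on
\[
\mathcal O=\{\|\phi\|_k\leq\eta\}\times\{|\Lambda|\leq C_1\}\times K\subseteq\mathcal X\times\mathcal P\times\rr^4.
\]
Here $C_1$ is larger than the constant of Proposition \ref{small}. We consider the compact perturbations of the identity
\[
\Psi_{\theta,\tau}(\phi,\Lambda,\omega)=\big(\phi-\mathcal K_\theta(\phi,\Lambda,\omega),\ \pi\phi,\ \tau\tilde\Lambda+(1-\tau)\mathcal R(\omega)\big),
\]
as $(\theta,\tau)$ moves from $(0,0)$ to $(1,0)$ and then to $(1,1)$.

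The zeros of the first two components are the solutions of \eqref{problem}. By Proposition \ref{small}, they satisfy $\|\phi\|_k<\eta$ and $|\Lambda|<C_1$. By Propositions \ref{degree} and \ref{multiplier}, the third component does not vanish at such a solution when $\omega\in\partial K$. So there are no zeros on $\partial\mathcal O$, and the Leray--Schauder degree is constant along the path (cf. \cite{Deimling}).

The first two components of $\Psi_{0,0}$ are linear in $(\phi,\Lambda)$ and independent of $\omega$. This linear map has no zeros on the boundary of a ball, so it is injective, and its degree is $\pm1$. By the product formula and Proposition \ref{degree}, the degree of $\Psi_{0,0}$ is $\pm1$. Hence $\Psi_{1,1}$ has a zero, and there $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We let $\mu\to0$ in Proposition \ref{exist}. Along a subsequence, $\omega$ converges in $K$ and $\phi$ converges in $C^{k-1}(\sph)$. The limit $F=\rho^\sigma(P+\phi)$ is symmetric and homogeneous of degree $\gamma=3+\sigma$, and it solves $\Delta F=\nabla^2F(\nu,\nu)$. By Proposition \ref{slope},
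\begin{equation}\label{bounds}
\rho^{\gamma-1}/(Cn)\leq XF\leq|\nabla F|\leq C\rho^{\gamma-1}.
\end{equation}
This proves \eqref{maineq}.

We prove $(i)$. Since $\rho\geq|x|$, \eqref{bounds} shows that $F$ increases strictly from $-\infty$ to $+\infty$ along each integral curve of $X$. So each $\Sigma_\tau$ is an entire intrinsic graph. Moreover, $F$ increases strictly along every left-invariant horizontal field $v$ in a fixed open cone around $X$. Hence $F(p\cdot\exp v\cdot\exp v')>F(p)$ for all $p$ and all $v,v'$ in that cone. The map $(v,v')\mapsto\exp v\cdot\exp v'$ is a submersion at $(X/2,X/2)$. So these products form a dilation invariant neighborhood of $\exp X$, and we take its interior as $\mathcal C$.

Property $(ii)$ follows by a calibration argument (cf. \cite{BSV}). Let $E=\{F<\tau\}$. Let $\vartheta_r=\vartheta\circ\delta_{1/r}$, where $0\leq\vartheta\leq1$ is smooth, vanishes near the origin, and equals $1$ on $\{\rho\geq1\}$. Then $\int|\nabla\vartheta_r|\to0$ as $r\to0$, so removing the origin does not affect any perimeter. In particular $E$ has locally finite perimeter, where for $\tau=0$ we sum over dyadic annuli. Moreover $\nabla\chi_E=-\nu|\nabla\chi_E|$. Let $E'$ have finite perimeter in $\Omega$, with $E\triangle E'\Subset\Omega$. Since $\diver\nu=0$ away from the origin,
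\[
\int_\Omega\vartheta_r\,d|\nabla\chi_E|=-\int_\Omega\vartheta_r\langle\nu,d\nabla\chi_{E'}\rangle+\int(\chi_E-\chi_{E'})\langle\nabla\vartheta_r,\nu\rangle\leq\operatorname{Per}(E',\Omega)+\int|\nabla\vartheta_r|.
\]
Letting $r\to0$ gives $(ii)$.

By \eqref{bounds}, each $\Sigma_\tau$ is non-characteristic and as regular as $F$ away from the origin. Assume by contradiction that some $\Sigma_\tau$ is a hyperplane. A non-vertical hyperplane contains the integral curve of $X$ through its characteristic point, so $\Sigma_\tau$ is vertical. Being symmetric and transversal to $X$, it has the form $\{x=x_0\}$. Then $F=r^\gamma\tau$ on $\{x=rx_0\}$ for every $r>0$, and hence $F=0$ on $\{x=0\}$. However, at a point with $x=0$, $z=0$ and $y^4=t^2=\frac12$ we have $|F|\geq a|yt|-C\eps>0$. This contradiction proves $(iii)$.

Finally, the blow-up of an $\mathbb H$-regular hypersurface at any of its points is a vertical hyperplane (cf. \cite{FSS}). The cone $\Sigma_0$ is its own blow-up at the origin, and we have just seen that it is not a hyperplane. This proves $(iv)$.
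\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $\Sigma_1$, the form $\tilde h$ is the restriction of $\nabla^2F/|\nabla F|$ to the horizontal tangent space. So its vanishing does not depend on $\lambda$. By \cite[Theorem 1.1]{PV}, a topologically closed $C^2$ hypersurface without boundary in $\hn$, $n\geq2$, with $\tilde h\equiv0$ is a hyperplane. Hence $\tilde h_p\neq0$ at some point $p$ of the connected hypersurface $\Sigma_1$. On $\Sigma_{r^\gamma}=\delta_r(\Sigma_1)$, the norm of $\tilde h$ at $\delta_rp$ equals $|\tilde h_p|/r$. It is enough to let $r\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSV} V. Barone Adesi, F. Serra Cassano and D. Vittone, \emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial Differential Equations 30 (2007).
\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969).
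\bibitem{CCM} L. Capogna, G. Citti and M. Manfredini, \emph{Smoothness of Lipschitz minimal intrinsic graphs in Heisenberg groups $\mathbb H^n$, $n>1$}, J. Reine Angew. Math. 648 (2010).
\bibitem{DGNP} D. Danielli, N. Garofalo, D. M. Nhieu and S. D. Pauls, \emph{Instability of graphical strips and a positive answer to the Bernstein problem in the Heisenberg group $\mathbb H^1$}, J. Differential Geom. 81 (2009).
\bibitem{Deimling} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.
\bibitem{FS} B. Franchi and R. Serapioni, \emph{Intrinsic Lipschitz graphs within Carnot groups}, J. Geom. Anal. 26 (2016).
\bibitem{FSS} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001).
\bibitem{GR} M. Galli and M. Ritor\'e, \emph{Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\mathbb H^1$}, Adv. Math. 285 (2015).
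\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GPV} G. Giovannardi, A. Pinamonti and S. Verzellesi, \emph{Curvature estimates for minimal hypersurfaces in the Heisenberg group}, arXiv:2409.20359.
\bibitem{GV} G. Giovannardi and S. Verzellesi, \emph{The Bernstein problem in higher dimensional Heisenberg groups}, arXiv:2610.13913.
\bibitem{Krylov} N. V. Krylov, \emph{Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes}, Electron. J. Probab. 9 (2004).
\bibitem{Monti} R. Monti, \emph{Lipschitz approximation of $\mathbb H$-perimeter minimizing boundaries}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{MSV} R. Monti, F. Serra Cassano and D. Vittone, \emph{A negative answer to the Bernstein problem for intrinsic graphs in the Heisenberg group}, Boll. Unione Mat. Ital. (9) 1 (2008).
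\bibitem{MS} R. Monti and G. Stefani, \emph{Improved Lipschitz approximation of $H$-perimeter minimizing boundaries}, J. Math. Pures Appl. 108 (2017).
\bibitem{Moser} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961).
\bibitem{NS} S. Nicolussi and F. Serra Cassano, \emph{The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group}, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{PSV} A. Pinamonti, G. Stefani and S. Verzellesi, \emph{Lipschitz approximation of almost $\mathbb G$-perimeter minimizing boundaries in plentiful groups}, arXiv:2312.15473.
\bibitem{PV} A. Pinamonti and S. Verzellesi, \emph{A characterization of horizontally totally geodesic hypersurfaces in Heisenberg groups}, arXiv:2305.13148.
\bibitem{Young} R. Young, \emph{Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group}, arXiv:2105.08890.
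\end{thebibliography}
\end{document}
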